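\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\title[Ergodicity of $\SO(3)$-connections]{Ergodicity of $\SO(3)$-connections over negatively curved manifolds of dimension three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric connection on an oriented rank three bundle over a closed negatively curved manifold defines an $\SO(3)$-extension of the geodesic flow. This note determines exactly when that extension is ergodic in dimension three. The holonomy group has to be dense, and the only exceptions are the connections with skew-symmetric torsion on the tangent bundle, twisted by the orientation bundle. In dimension four there is no exception for a class of metrics containing those of negative curvature operator. No pinching is assumed, and no bound on the curvature of the connection.
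\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geq 3$ with negative sectional curvature, and let $\pi:SM\to M$ be its unit tangent bundle. Let $E\to M$ be an oriented Euclidean bundle of rank $3$ with a smooth metric connection $\nabla$. Parallel transport along geodesics defines a flow $(\Phi_t)_{t\in\R}$ on the bundle of oriented orthonormal frames of $\pi^*E$. It extends the geodesic flow and preserves the product of the Liouville and Haar measures. We ask for which connections it is ergodic.

Two obstructions are visible at once. First, the holonomy group of $\nabla$ has to be dense in $\SO(3)$. The second is specific to $n=3$. Let $\mathfrak o$ be the flat orientation line bundle of $M$. Call $(E,\nabla)$ \emph{tautological} if it is isomorphic to $TM\otimes\mathfrak o$, with the connection induced by a metric connection on $TM$ whose torsion is a $3$-form. Such a connection has the same geodesics as $g$. It therefore preserves the line $\R v$ along the orbit of $v\in SM$, and $(\Phi_t)_{t\in\R}$ is not ergodic.

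When $M$ is oriented and $n=4$, we will use the following condition on the curvature operator $\mc R$ and the Hodge star $*$, both acting on $\Lambda^2TM$:
\begin{equation}\tag{T}\label{T}
\text{there is }\lambda\in C^0(M)\text{ such that }\mc R+\lambda *<0\text{ and }\int_M\lambda=0.
\end{equation}

Our result is the following.

\begin{theorem*}
Let $(M,g)$ and $(E,\nabla)$ be as above.
\begin{enumerate}[(a)]
\item \emph{Dimension three:} If $n=3$, the flow $(\Phi_t)_{t\in\R}$ is ergodic if and only if the holonomy group of $\nabla$ is dense in $\SO(3)$ and $(E,\nabla)$ is not tautological.
\item \emph{Dimension four:} If $n=4$ and $M$ is oriented and satisfies \eqref{T}, the flow $(\Phi_t)_{t\in\R}$ is ergodic if and only if the holonomy group of $\nabla$ is dense in $\SO(3)$.
\end{enumerate}
\end{theorem*}

A few comments are in order.

(1) By the Finsler--Thorpe trick \cite{Tho}, \cite[Proposition 6.1]{BM}, negativity of the sectional curvature is equivalent to the existence of $\lambda$ with $\mc R+\lambda*<0$. The only requirement in \eqref{T} is thus that the mean of $\lambda$ vanish. This holds if $\mc R<0$, in particular for hyperbolic manifolds. It also holds if $M$ has an orientation-reversing isometry $\gamma$, since $\lambda$ can be replaced by $(\lambda-\lambda\circ\gamma)/2$. Passing to the orientation cover, the conclusion of (b) is valid on every non-orientable negatively curved four-manifold.

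(2) The conclusion of (b) fails on complex hyperbolic surfaces, see \S\ref{ss:ergodicity}, so \eqref{T} cannot be dropped. We do not classify the exceptions on four-manifolds that violate \eqref{T}.

(3) Since $\SO(3)$ is semisimple, the ergodic flows of the Theorem are mixing \cite[Corollary 3.11]{Lef}. The Theorem also decides ergodicity for $\SU(2)$-connections, because no proper closed subgroup of $\SU(2)$ maps onto $\SO(3)$.

(4) A unitary connection is \emph{opaque} if no non-trivial subbundle of the pullback to $SM$ is invariant under parallel transport along geodesics. Ceki\'c and Lefeuvre proved that this is a generic property \cite{CL20}. For oriented $M$ as in the Theorem, Proposition \ref{p:rigidity} below identifies all the exceptions in rank two. An irreducible connection is opaque unless $n=3$ and its bundle of trace-free Hermitian endomorphisms is tautological. \\

The question is the analogue for vector bundles of Brin's conjecture that the geodesic frame flow is ergodic when the Riemannian holonomy is $\SO(n)$ \cite[Conjecture 2.9]{Bri}. For that conjecture, see \cite{BG,CLMS} and the recent solution of the strictly quarter-pinched case \cite{ZZ}. The closest earlier result is due to Ceki\'c and Lefeuvre \cite{CL22}. They prove that full holonomy implies ergodicity when the rank is small compared with $n$, using Wood's theorem on the non-existence of polynomial maps between spheres \cite{Woo}. Their theorem covers rank $3$ for $n\geq5$. For $n=3,4$ it covers only the Abelian case of rank at most $2$, and there are indeed many non-constant polynomial maps from $\mathbb S^2$ and $\mathbb S^3$ to $\mathbb S^2$. In these two dimensions, the twisted Pestov identity handles connections of small curvature \cite{GPSU}. On surfaces, invariant sections are the input of Paternain's B\"acklund transformations \cite{Pat}.

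As in \cite{CLMS,CL22}, we start from a flow-invariant section that is polynomial in the velocity. We write it as the square of a polynomial spinor, a device also used in \cite{ZZ}. The new step is to take the \emph{resultant} of the two components of this spinor along the lines of the complexified sphere. The resultant is a scalar, so the curvature of $\nabla$ drops out of the problem. It satisfies a differential inequality (Lemma \ref{l:inequality}), which is incompatible with negative curvature by a logarithmic Bochner formula (Proposition \ref{p:vanishing}). That formula is modelled on the Poincar\'e--Lelong formula and on the Pestov identity on the frame bundle \cite{CLMS25}. The use of the Finsler--Thorpe trick in a Bochner argument appears in \cite{BM}. \\

\noindent\textbf{Notations:} We write $X$ for the covariant derivative along the geodesic flow and $u=\sum u_j$ for the decomposition into spherical harmonics. Then $X=X_++X_-$, where $X_\pm$ shifts the degree by $\pm1$. The complex bilinear extension of $g$ is denoted $v\cdot w$. Bivectors act by $(y\wedge y')w=(y\cdot w)y'-(y'\cdot w)y$, and $R(y,y')=-\mc R(y\wedge y')$, so that $\mc R=\mathrm{Id}$ on the unit sphere.

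\section{Preliminaries}

From now on $n\in\{3,4\}$.

\subsection{Invariant sections}\label{ss:invariant}

We rely on two published results.
\begin{itemize}
\item \cite[Corollary 3.11]{Lef}: an extension of a volume-preserving Anosov flow to a principal bundle with compact structure group has a smooth invariant principal subbundle $Q$ on which it is ergodic. The structure group $H$ of $Q$ is a closed subgroup, called the transitivity group.
\item \cite[Theorem 4.1]{GPSU}: on a closed negatively curved manifold, a smooth section $u$ of $\pi^*E$ with $Xu=0$ has only finitely many non-zero components $u_j$.
\end{itemize}

\begin{lemma}\label{l:section}
If $(\Phi_t)_{t\in\R}$ is not ergodic, then on some finite oriented normal cover of $M$ there is a smooth section $u$ of $\pi^*E$ with $|u|=1$ and $Xu=0$.
\end{lemma}

\begin{proof}
The group $H$ is a proper closed subgroup of $\SO(3)$, so its identity component $H_0$ fixes a unit vector $w\in\R^3$. The quotient $Q/H_0$ is a finite cover of $SM$. Since $\pi_1(SM)=\pi_1(M)$, it is the unit tangent bundle of a finite cover of $M$. Set $u(qH_0)=q(w)$, and pass to a further cover if necessary.
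\end{proof}

\subsection{Spinors and the complex sphere}\label{ss:spinors}

Let $M$ be oriented. Spinor bundles will only be used over balls, where they exist. A spinor space is a copy of $\C^2$ with its Hermitian product and its skew form $\wedge$. For a unit spinor $\zeta$, let $\zeta^\dagger$ be the unit spinor orthogonal to $\zeta$ with $\zeta\wedge\zeta^\dagger=1$. Given an oriented orthonormal frame $e=(e_1,\dots,e_n)$, we put $z=e_1+ie_2$.

To each $x\in M$ we attach a graded ring $\mc A_x$ and a $3$-sphere $\Sigma_x$ on which its elements can be evaluated. To each spin frame $e$ we attach a line $t\mapsto\ell_e(t)$.

\emph{Dimension three.} Identify $T_xM\otimes\C$ with the trace-free endomorphisms of the spinor space, so that real vectors are Hermitian and $v^2=v\cdot v$. For two spinors $\zeta,\zeta'$ set
\[
v(\zeta,\zeta'):w\mapsto(w\wedge\zeta')\zeta+(w\wedge\zeta)\zeta',\qquad \tau=\zeta\wedge\zeta'.
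\]
Then $v\cdot v=\tau^2$. Unit spinors double cover the frames through $z=v(\zeta,\zeta)$ and $e_3=v(\zeta,\zeta^\dagger)$. We take
\[
\mc A_x=\C[\zeta,\zeta'],\qquad\Sigma_x=\{(\zeta,\zeta^\dagger):|\zeta|=1\},\qquad\ell_e(t)=(\zeta,\zeta+t\zeta^\dagger).
\]
The ring $\mc A_x$ is bigraded, and ``degree $k$'' will mean bidegree $(k,k)$. The map $v$ makes $\Sigma_x$ a circle bundle over $S_xM$.

\emph{Dimension four.} Identify $T_xM\otimes\C$ with $\mathrm{Hom}(S^+,S^-)$, so that $v\cdot v=\det v$ and real unit vectors are the special unitary maps. Pairs of unit spinors $(\alpha,\beta)\in S^+\times S^-$ double cover the frames. Here $z$ is the map $w\mapsto2(w\wedge\alpha)\beta$, and $e_3$ is the special unitary map sending $\alpha$ to $\beta$. We take
\[
\mc A_x=\C[v,\tau]/(v\cdot v-\tau^2),\qquad\Sigma_x=S_xM\times\{\tau=1\},\qquad\ell_e(t)=(z+te_3,t).
\]

In both dimensions, the following holds.
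\begin{itemize}
\item The ring $\mc A_x$ is factorial (for $n=4$, see \cite[Exercise II.6.5]{Har}) and $\tau$ is prime. A non-zero homogeneous harmonic polynomial in $v$ is not divisible by $\tau$.
\item Elements of degree one are the linear forms in $(v,\tau)$. At $\ell_e(t)$ one has $v=z+te_3$ and $\tau=t$.
\item A homogeneous element is determined by its restriction to $\Sigma_x$. Complex conjugation on $\Sigma_x$ induces an antilinear automorphism of $\mc A_x$, which swaps the two degrees if $n=3$.
\end{itemize}
On sections with polynomial values, $X$ acts as the derivation $\nabla_v$. It raises the degree by one and kills $\tau$.

\subsection{A vanishing result on the frame bundle}

Let $FM$ be the oriented orthonormal frame bundle and let $B_1,\dots,B_n$ be its standard horizontal vector fields. For $\xi\in\Lambda^2T_xM$, let $\xi^\#$ be the vector field on the fiber that moves each $e_j$ with velocity $\xi e_j$. Let $V_{ij}$ be the vector field equal to $(e_i\wedge e_j)^\#$ at the frame $e$. All these fields preserve the natural volume, and $\xi^\#$ commutes with $V_{ij}$. Put
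\[
Z=B_1+iB_2,\qquad Y_j=V_{1j}+iV_{2j}\quad(j\geq3).
\]

Let $\mc L\to M$ be a Hermitian line bundle with a unitary connection of curvature $\Omega$. On sections of its pullback to $FM$,
\begin{equation}\label{e:commutator}
[Z,\bar Z]=-2i[B_1,B_2]=-2i\big(\mc R(e_1\wedge e_2)\big)^\#-2i\,\Omega(e_1,e_2).
\end{equation}
A smooth section $F$ is called \emph{polynomial of weight $m$} in the following cases. For $n=3$, it is given on every fiber by a homogeneous polynomial of degree $2m$ in $\zeta$. For $n=4$, it is given on every fiber by a polynomial in $(\alpha,\beta)$ of a fixed bidegree $(d_+,d_-)$ with $d_++d_-=2m$. Such a section satisfies
\begin{equation}\label{e:weights}
V_{12}F=-imF,\qquad Y_jF=0,\qquad V_{34}F=\pm\tfrac i2(d_+-d_-)F\quad(n=4).
\end{equation}
Indeed, multiplying the spinors by $e^{i\theta}$ multiplies $z$ by $e^{2i\theta}$, while $V_{12}z=-iz$. The map $(\alpha,\beta)\mapsto(e^{i\theta}\alpha,e^{-i\theta}\beta)$ fixes $z$ and rotates $(e_3,e_4)$ by $\pm2\theta$. Finally, $z\wedge e_j$ is nilpotent and kills $z$, so it kills the spinors defining $z$.

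\begin{proposition}\label{p:vanishing}
Assume that $n=3$, or that $n=4$ and \eqref{T} holds. Let $F$ be polynomial of weight $m$ and not identically zero on almost every fiber. If $|ZF|\leq C|F|$ on $FM$ for some constant $C$, then $m=0$.
\end{proposition}

\begin{proof}
Set $D=|F|^2+\eps^2$ and $\eta_\eps=\eps^2|F|^2/D^2$. As $\eps\to0$, we have $|F|^2/D\to1$ and $\eta_\eps\to0$ almost everywhere, and both are bounded by $1$. For a continuous field $T$ of symmetric endomorphisms of $\Lambda^2TM$, define
\[
\mc Q_\eps(T)=\mathrm{Re}\int_{FM}\frac{\bar F\cdot i\,\big(T(e_1\wedge e_2)\big)^\#F}{D}.
\]

\emph{Step 1: horizontal integration by parts.} A direct computation gives
\[
Z\Big(\frac{\bar F\,\bar ZF}{D}\Big)-\bar Z\Big(\frac{\bar F\,ZF}{D}\Big)
=\eps^2\,\frac{|\bar ZF|^2-|ZF|^2}{D^2}+\frac{\bar F\,[Z,\bar Z]F}{D}.
\]
The left-hand side has integral zero. Hence $\int\bar F[Z,\bar Z]F/D\leq C^2\int\eta_\eps$, which tends to $0$. Now insert \eqref{e:commutator}. The term containing $\Omega$ tends to a multiple of $\int_{FM}\Omega(e_1,e_2)$, which is zero. Therefore
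\begin{equation}\label{e:upper}
\limsup_{\eps\to0}\mc Q_\eps(-\mc R)\leq0.
\end{equation}

\emph{Step 2: vertical integration by parts.} We claim that $\liminf\mc Q_\eps(T)\geq0$ whenever $T\geq0$. Fix $x\in M$ and $\xi\in\Lambda^2T_xM$. On the fiber over $x$, put
\[
\xi_{ij}=\xi e_i\cdot e_j,\qquad c_j=\xi z\cdot e_j,\qquad G=\xi^\#F.
\]
Since $\xi^\#=\sum_{i<j}\xi_{ij}V_{ij}$, the relations \eqref{e:weights} give
\[
G=\tfrac12\sum_{j\geq3}c_j\bar Y_jF+fF,\qquad|f|\leq C'|\xi|,\qquad Y_jG=0.
\]
From $Y_j\bar z=2e_j$ and $Y_je_j=-z$ we get $Y_j\bar c_j=-2i\xi_{12}$. Moreover $Y_j(\bar F/D)=\eps^2\,\overline{\bar Y_jF}/D^2$. Consequently
\[
\sum_{j\geq3}Y_j\Big(\frac{\bar c_j\bar FG}{D}\Big)=-2i(n-2)\,\xi_{12}\frac{\bar FG}{D}+2\eps^2\,\frac{G\,\overline{(G-fF)}}{D^2}.
\]
Integrate over the fiber and use $|G|^2-|G||fF|\geq-|fF|^2/4$. This yields
\[
(n-2)\,\mathrm{Re}\int\xi_{12}\frac{\bar F\cdot i\,\xi^\#F}{D}\geq-\frac{C'^2|\xi|^2}{4}\int\eta_\eps.
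\]
The integral on the left is the contribution of the fiber to $\mc Q_\eps$ when $T_x=\xi\otimes\xi$. A non-negative $T_x$ is a sum of such terms with $\sum|\xi|^2=\mathrm{tr}\,T_x$. Integrating over $M$ proves the claim.

\emph{Step 3: conclusion.} If $n=3$, every bivector is decomposable, so $\mc R<0$ and we set $\lambda*=0$. In both dimensions we can then write $-\mc R=T+\kappa\,\mathrm{Id}+\lambda*$, with $T\geq0$ and a constant $\kappa>0$. By \eqref{e:weights}, $\mc Q_\eps(\mathrm{Id})\to m\vol(FM)$. If $n=4$, then $*(e_1\wedge e_2)=e_3\wedge e_4$, so $\mc Q_\eps(\lambda*)$ tends to a multiple of $(d_+-d_-)\int_M\lambda=0$. With Step 2, the inequality \eqref{e:upper} becomes $\kappa m\leq0$.
\end{proof}

\subsection{An estimate on resultants}

Let $p=(p_1,p_2)$ be a pair of polynomials in $t$ of degree at most $b$, viewed as binary forms of degree $b\geq1$. Its resultant $\Res(p)$ is a polynomial in the coefficients that vanishes exactly when the two forms have a common zero in $\mathbb P^1$. If $p_1$ is monic of degree $b$, then $\Res(p)$ is the determinant of multiplication by $p_2$ on $\C[t]/(p_1)$. A linear change of the pair $(p_1,p_2)$ multiplies $\Res$ by $\det^b$. A linear change of the two homogeneous variables multiplies it by $\det^{b^2}$.

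\begin{lemma}\label{l:resultant}
Let $1\leq b\leq k$. Let $p(y,t)$ and $r(y,t)$ be pairs of polynomials in $t$ of degree at most $k$, depending smoothly on a real parameter $y$ near $0$. Assume that $p_1-t^b$ and $p_2$ have degree less than $b$, and that
\[
r_1p_1+r_2p_2=t^k.
\]
Then, at $y=0$,
\[
\big|d\Res_p(t\,\partial_yp)\big|\leq C\,|\Res(p)|.
\]
The constant $C$ depends only on $k$ and on a bound for the $k$-jets at $y=0$ of the coefficients of $p$ and $r$.
\end{lemma}

\begin{proof}
Put $l=bk+1$. Replace $p$ and $r$ by their Taylor polynomials of order $k$ in $y$, and then add $y^l$ to $p_2$. This changes neither side of the inequality. Now $y$ may be taken complex, and
\begin{equation}\label{e:approx}
r_1p_1+r_2p_2=t^k+y^{k+1}\cdot(\text{a polynomial with bounded coefficients}).
\end{equation}
The pair $p$ lies in the affine space $\mc P$ of pairs $(t^b+a_1,\,y^l+a_2)$, where $a_1,a_2$ have degree less than $b$ in $t$ and at most $k$ in $y$.

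For any $p\in\mc P$, define the polynomials in $y$
\[
R=\Res(p),\qquad R_1=d\Res_p(t\,\partial_yp).
\]
Multiplication by $a_2$ on $\C[y][t]/(p_1)$ has matrix entries of degree at most $bk<l$. Hence $R$ is monic of degree $bl$. The quotient $q$ in the Euclidean division of $R_1$ by $R$ therefore depends polynomially on $p$. Also, the common zeros $(y,t)$ of $p_1$ and $p_2$ are bounded in terms of the coefficients of $p$.

We claim that there are common zeros $(y_i,t_i)$, $1\leq i\leq bl$, such that
\begin{equation}\label{e:lagrange}
R=\prod_i(y-y_i),\qquad R_1=qR+\sum_it_i\prod_{j\neq i}(y-y_j).
\end{equation}
Suppose first that $R$ has simple roots $y_i$, and let $t_i$ be a common root of $p(y_i,\cdot)$. At $y=y_i$, the pair $p+\delta(t-t_i)\partial_yp$ vanishes at $t_i$ for every $\delta$. So $d\Res_p((t-t_i)\partial_yp)=0$, that is, $R_1(y_i)=t_iR'(y_i)$. Lagrange interpolation then gives \eqref{e:lagrange}.

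The pairs for which $R$ has simple roots form a Zariski open subset of $\mc P$. This subset is non-empty: take $p_1=\prod_{j=1}^b(t-j)$, with $p_2=y^l+t$ if $b\geq2$ and $p_2=y^l+1$ if $b=1$. The general case of \eqref{e:lagrange} follows by approximation, extracting convergent subsequences of the bounded zeros.

Return to our pair $p$. Evaluating \eqref{e:approx} at $(y_i,t_i)$ gives $|t_i|^k\leq C|y_i|^{k+1}$, hence $|t_i|\leq C|y_i|$. Setting $y=0$ in \eqref{e:lagrange}, we get $|R_1(0)|\leq C\prod_i|y_i|=C|R(0)|$.
\end{proof}

\section{Proof of the Theorem}

The Theorem will follow from this rigidity statement.

\begin{proposition}\label{p:rigidity}
Let $M$ be oriented. Assume that $n=3$, or that $n=4$ and \eqref{T} holds. Let $u$ be a smooth section of $\pi^*E$ with $|u|=1$ and $Xu=0$. Then either $u$ is the pullback of a parallel section of $E$, or $n=3$ and $u(x,v)=I_xv$ for a bundle isometry $I:TM\to E$.
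\end{proposition}

By \S\ref{ss:invariant}, we have $u=u_0+\dots+u_k$ with $u_k\not\equiv0$. If $k=0$, then $Xu=0$ says that $u$ is parallel. We assume $k\geq1$ until the end of \S\ref{ss:resultant}. The component of degree $k+1$ of $Xu=0$ reads $X_+u_k=0$. By Lemma \ref{l:zeros}, the closed set
\[
N=\{x\in M: u_k(x,\cdot)=0\}
\]
has zero $(n-1)$-dimensional Hausdorff measure. In particular, $M\setminus N$ is connected and has full measure.

\subsection{The polynomial spinor}

Let $U\subset M$ be a small ball. Over $U$, realize $E$ as the bundle of trace-free Hermitian endomorphisms of a rank two bundle $W$ with an $\SU(2)$-connection, so that unit vectors have square $\mathrm{Id}$. Define
\[
P=\tfrac12\Big(\tau^k+\sum_j\tau^{k-j}u_j(v)\Big)\in\mc A_x\otimes\mathrm{End}(W_x).
\]
This is homogeneous of degree $k$. On $\Sigma_x$ it is the orthogonal projection onto $\ker(u-1)$. Hence
\[
\det P=0,\qquad\mathrm{tr}\,P=\tau^k,\qquad P^*=P,\qquad XP=0,
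\]
where the adjoint is formed with the conjugation of $\mc A_x$.

Let $x\notin N$. A common prime factor of the entries of $P$ would divide the trace, so it would be $\tau$, and this is excluded by $u_k(x,\cdot)\neq0$. As $\mc A_x$ is factorial, $P$ is the product of a homogeneous column $s$ and a homogeneous row. Each has coprime entries, and they are unique up to a constant. Since $P^*=P$, the row is a multiple of $s^*$, and the multiple is positive because $\mathrm{tr}\,P=1$ on $\Sigma_x$. After rescaling,
\begin{equation}\label{e:factor}
P=ss^*,\qquad s^*s=\tau^k.
\end{equation}
If $n=4$, then $s$ has degree $b=k/2$. If $n=3$, then $s$ has a bidegree $(a,b)$ with $a+b=k$. Up to sign, $a-b$ is the degree of the line bundle $\ker(u-1)$ over $S_xM$, so $(a,b)$ does not depend on $x$.

Since $\tau$ does not divide $s$, we also have, for $x\notin N$,
\begin{equation}\label{e:kernel}
\{w\in\mc A_x\otimes W_x:Pw=\tau^kw\}=\mc A_x\,s.
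\end{equation}

The next lemma extends $s$ across $N$.

\begin{lemma}\label{l:spinor}
There is a polynomial $s$ of the above degree, depending smoothly on $x\in U$, that satisfies \eqref{e:factor} and
\begin{equation}\label{e:transport}
Xs=i\big(\theta(v)+\mu\tau\big)s,
\end{equation}
for a smooth real $1$-form $\theta$ and a smooth real function $\mu$ on $U$. It is unique up to a smooth unimodular function on $U$.
\end{lemma}

\begin{proof}
Choose a smooth unit section $s_0$ of $\ker(u-1)$ over $\Sigma|_U$. If $n=3$, choose it so that it is multiplied by $e^{i(a-b)\vartheta}$ when $\zeta$ is multiplied by $e^{i\vartheta}$, as $s$ is. Let $\Delta\geq0$ be the Laplacian of the round sphere $\Sigma_x$. For a real function $\psi$,
\[
\mathrm{Im}\langle\Delta(e^{i\psi}s_0),e^{i\psi}s_0\rangle=\mathrm{Im}\langle\Delta s_0,s_0\rangle+\Delta\psi.
\]
After solving a Poisson equation in each fiber, we may assume that $\mathrm{Im}\langle\Delta s_0,s_0\rangle=0$.

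For $x\notin N$, write $s=e^{i\psi}s_0$ on $\Sigma_x$, and fix the phase of $s$ by requiring that $\psi$ have mean zero. If $n=3$, the function $\psi$ is invariant under the circle action, so in both dimensions it is a function on $S_xM$. By \eqref{e:kernel}, $s$ spans the one-dimensional kernel of a linear map depending smoothly on $x$. Hence $s$ and $\psi$ are smooth over $U\setminus N$.

Moreover $\Delta\psi=\mathrm{Im}\langle\Delta s,s\rangle$, and $s$ is a polynomial of degree at most $k$ and of norm one on the sphere. Thus $\psi_j=0$ for $j>2k$, and each $\psi_j$ is bounded on $U\setminus N$.

Applying $X$ to $Ps=\tau^ks$ and using \eqref{e:kernel}, we get $Xs=ihs$ over $U\setminus N$, with $h\in\mc A_x$ of degree one. It is real on $\Sigma_x$ because $|s|=1$ there. Similarly, $Xs_0=ih'_{}s_0$, where $h'$ is smooth on all of $SM|_U$. Therefore $X\psi=h-h'$. The components of degree at least two of this equation are
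\[
X_+\psi_j=-X_-\psi_{j+2}-h'_{j+1}\qquad(j\geq1)\quad\text{on }U\setminus N.
\]
By descending induction on $j$ and Lemma \ref{l:removable}, every $\psi_j$ with $j\geq1$ extends smoothly to $U$. Also $\psi_0=0$. So $s$ and $h$ extend smoothly. They remain polynomials of the same degrees, and satisfy the same identities, because $U\setminus N$ is dense. Uniqueness holds over $U\setminus N$ by \eqref{e:kernel}, and over $U$ by continuity.
\end{proof}

\subsection{The resultant}\label{ss:resultant}

If $n=3$, assume for the moment that $ab\geq1$. For a spin frame $e$ over $U$, set
\[
p_e(t)=s(\ell_e(t)),\qquad F(e)=\Res(p_e),
\]
the resultant being computed in any special unitary basis of $W$. The polynomial $p_e$ has degree $b$. Its leading coefficient is a value of $s$ on $\Sigma_x$, hence a unit vector.

\begin{lemma}\label{l:polynomial}
The locally defined functions $F$ form a section over $FM$ of the pullback of a Hermitian line bundle $\mc L\to M$. This section is not identically zero on any fiber over $M\setminus N$. It is polynomial of weight $ab$ if $n=3$, and of weight $b^2$ if $n=4$.
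\end{lemma}

\begin{proof}
By \eqref{e:factor}, $s$ can only vanish where $\tau=0$. So $F(e)=0$ if and only if $s(\ell_e(0))=0$. For $x\notin N$ this does not happen for all $e$, since $\tau$ does not divide $s$.

If $n=3$, the basis $(\zeta,\zeta^\dagger)$ is unimodular. Hence $F$ is the resultant of $s(\zeta,\zeta')$ with respect to $\zeta'$, which is homogeneous of degree $2ab$ in $\zeta$.

Let $n=4$, and let $\alpha,\beta$ be non-zero spinors. Put $z=2(\,\cdot\wedge\alpha)\beta$, and choose $\nu\in\mathrm{Hom}(S^+,S^-)$ with $\det\nu=1$ and $\nu\alpha=\beta$. Then $\det(t_0z+t\nu)=t^2$. Define $F(\alpha,\beta)$ as the resultant of the pair of binary forms $s(t_0z+t\nu,t)$. The other choices of $\nu$ are the $\nu+cz$. They amount to the unimodular substitution $t_0\mapsto t_0+ct$, so $F(\alpha,\beta)$ is well defined. It is holomorphic and homogeneous of degree $2b^2$, hence a polynomial by Hartogs' theorem. For unit spinors it agrees with $F(e)$.

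As before, $F(\alpha,\beta)=0$ if and only if $s(z,0)=0$. The Laurent polynomial $c\mapsto F(c\alpha,c^{-1}\beta)$ thus either vanishes identically or has no zero in $\C^*$, so it is a monomial. This forces $F$ to be bihomogeneous. Its bidegree is locally constant on the connected dense set $M\setminus N$, so it is the same on all fibers.

Finally, two local choices of $s$ differ by a smooth unimodular function $c$ of $x$, which also absorbs the signs in the identifications of the spinor bundles. The corresponding resultants differ by $c^{2b}$. These factors satisfy the cocycle condition, because $F$ is non-zero on a dense set, and they define $\mc L$.
\end{proof}

Equip $\mc L$ with any unitary connection.

\begin{lemma}\label{l:inequality}
There is a constant $C$ such that $|ZF|\leq C|F|$ on $FM$.
\end{lemma}

\begin{proof}
It suffices to work over a compact subset of $U$. There, changing the connection on $\mc L$ modifies $ZF$ by a bounded multiple of $F$. Replace the connection of $W$ by $\nabla-i\theta$, and view $F$ as a section of $(\det W)^{\otimes b}$ with the induced connection. Then
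\[
ZF=d\Res_{p_e}(Zp_e),
\]
and \eqref{e:transport} becomes $\nabla_vs=i\mu\tau s$. At the point $\ell_e(t)$ we have $v=z+te_3$ and $\tau=t$. This gives
\begin{equation}\label{e:key}
Zp_e(t)=-t\,(B_3-i\mu)\,p_e(t).
\end{equation}

Fix $e$, and let $e(y)$ be its parallel transport along the geodesic with initial velocity $e_3$. Trivialize $W$ along this geodesic by a unitary frame that is parallel for $\nabla_{\partial_y}-i\mu$, and set
\[
p(y,t)=p_{e(y)}(t),\qquad r(y,t)=s^*(\ell_{e(y)}(t)).
\]
Then \eqref{e:key} reads $Zp_{e(y)}=-t\,\partial_yp$. The left-hand side has degree at most $b$ in $t$, so the leading coefficient of $p$ does not depend on $y$. We choose the frame so that this coefficient is $(1,0)$.

By \eqref{e:factor}, $r_1p_1+r_2p_2=t^k$. Since $s$ and $\mu$ are smooth, the jets of $p$ and $r$ at $y=0$ are bounded uniformly in $e$. Lemma \ref{l:resultant} now gives the inequality.
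\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rigidity}]
By Lemmas \ref{l:polynomial} and \ref{l:inequality} and Proposition \ref{p:vanishing}, the weight of $F$ is zero. If $n=4$, this contradicts $k=2b\geq1$. If $n=3$, it contradicts the assumption $ab\geq1$. We are left with $n=3$ and $ab=0$.

Suppose that $b=0$. Then \eqref{e:factor} reads $s^*(\zeta')s(\zeta)=(\zeta\wedge\zeta')^k$. As $\zeta'$ varies, the right-hand side spans the $(k+1)$-dimensional space of forms of degree $k$ in $\zeta$. The left-hand side stays in the span of the two components of $s$. Hence $k=1$ and $s=\Gamma\zeta$ for a linear map $\Gamma$, which is unitary since $|s|=1$ on $\Sigma_x$. On $\Sigma_x$ we have $v=2\zeta\zeta^*-1$, so
\[
u=2ss^*-1=\Gamma v\Gamma^{-1}.
\]
If $a=0$, the same argument gives $s=\Gamma\zeta'$ and $u=-\Gamma v\Gamma^{-1}$. In both cases, $u(x,\cdot)$ is the restriction of a linear isometry.
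\end{proof}

\subsection{Ergodicity}\label{ss:ergodicity}

\begin{proof}[Proof of the Theorem]
If the closure of the holonomy group is a proper subgroup $K$, the frame bundle of $E$ reduces to $K$. Non-constant functions on $K\backslash\SO(3)$ then give non-constant invariant functions. If $(E,\nabla)$ is tautological, the square of the scalar product of $v$ with the first vector of the frame is a non-constant invariant function. So the stated conditions are necessary.

Conversely, suppose that the flow is not ergodic. Let $\widehat M$ and $u$ be given by Lemma \ref{l:section}. Condition \eqref{T} passes to finite covers, so Proposition \ref{p:rigidity} applies on $\widehat M$. If $u$ is parallel, a finite index subgroup of the holonomy group fixes a unit vector, and the holonomy group is not dense.

Otherwise $n=3$ and $u=Iv$. Replacing $u$ by $-u$ if necessary, we may assume that $I$ preserves the orientations. Write $I^*\nabla=\nabla^{g}+T$, where $\nabla^g$ is the Levi-Civita connection and $T$ is a $1$-form with values in skew-symmetric endomorphisms. The equation $Xu=0$ means that $T(v)v=0$ for all $v$, that is, $T$ is a $3$-form.

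It remains to descend to $M$. Let $I'$ be another orientation-preserving isometry with $X(I'v)=0$. The function $Iv\cdot I'v$ is invariant under the geodesic flow of $\widehat M$, hence constant. The rotation $I_x^{-1}I'_x$ has an axis, so the constant is $1$ and $I'=I$. Consequently, a deck transformation maps $I$ to $I$ if it preserves the orientation, and to $-I$ if it reverses it. Thus $I$ descends to an isometry $TM\otimes\mathfrak o\to E$, and $(E,\nabla)$ is tautological.
\end{proof}

The role of \eqref{T} is shown by an example. Let $(M,g,J)$ be a closed complex hyperbolic surface, and let $E=\Lambda^-TM$ with the Levi-Civita connection. Its holonomy group is $\SO(3)$. Yet $u(v)=\sqrt2\,(v\wedge Jv)^-$ is an invariant unit section, so the flow is not ergodic. Here $\mc R\leq0$, so the inequality in \eqref{T} cannot even be relaxed to a non-strict one.

\subsection{The case of the geodesic frame flow}

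Part (b) gives a case of Brin's conjecture that involves no pinching.

\begin{corollary}
The geodesic frame flow of a closed connected oriented negatively curved four-manifold satisfying \eqref{T} is ergodic.
\end{corollary}

\begin{proof}
The map $w\mapsto\sqrt2\,(v\wedge w)^+$ is an isometry from $v^\perp$ to $\Lambda^+TM$, and it commutes with parallel transport along geodesics. It identifies the frame flow with the flow $(\Phi_t)_{t\in\R}$ of $E=\Lambda^+TM$. The function $\lambda$ vanishes at some point, and $\mc R$ is invertible there. So the Riemannian holonomy algebra is $\mathfrak{so}(4)$, and the holonomy group of $E$ is $\SO(3)$.
\end{proof}

\appendix

\section{On twisted conformal Killing tensors}

We prove here two standard facts on $X_+$ that were used above. For related results, see \cite{Bar,DS,GPSU}. Identify spherical harmonics of degree $k$ with the part of degree $k$ of $\C[v]/(v\cdot v)$. The symbol $\sigma(\xi)$ of $X_+$ is then multiplication by the linear form $\xi(v)$. For $n\geq3$ this ring is a domain, so $\sigma(\xi)$ is injective for every non-zero \emph{complex} covector $\xi$.

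\begin{lemma}\label{l:zeros}
Let $w\not\equiv0$ be a smooth section of degree $k$ with $X_+w=0$. Then the set of $x$ with $w(x,\cdot)=0$ is contained in a countable union of submanifolds of codimension two.
\end{lemma}

\begin{proof}
Work in local orthonormal frames, in which $\sigma$ has constant coefficients. The maximal minors of $\sigma(\xi)$ vanish simultaneously only at $\xi=0$. By the Nullstellensatz and Cramer's rule, there is an integer $l$ such that every monomial of degree $l$ satisfies $\xi^\gamma\,\mathrm{Id}=T_\gamma(\xi)\sigma(\xi)$, with $T_\gamma$ homogeneous of degree $l-1$. Differentiating $X_+w=0$ therefore expresses the derivatives of order $l$ of $w$ linearly in terms of lower ones. The $(l-1)$-jet of $w$ thus solves a linear differential equation along every path. As $M$ is connected, it vanishes nowhere.

Let $N_j$ be the set where $w$ vanishes to order exactly $j\geq1$, and let $x\in N_j$. The leading Taylor polynomial $w_*$ of $w$ at $x$ solves $\sigma(\partial)w_*=0$. Let $\Psi$ be the collection of the derivatives of order $j-1$ of $w$. It vanishes on $N_j$. If $d\Psi_x$ had real rank at most one, we would have $w_*(y)=\xi(y)^jw_0$ with $\xi\neq0$ and $w_0\neq0$. Then $\sigma(\xi)w_0=0$, which is impossible. So near $x$, the set $N_j$ lies in a submanifold of codimension two.
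\end{proof}

\begin{lemma}\label{l:removable}
Let $N\subset U$ be closed, with zero $(n-1)$-dimensional Hausdorff measure. Let $\psi$ be a bounded smooth section of degree $j$ over $U\setminus N$. If $X_+\psi$ extends smoothly to $U$, then so does $\psi$.
\end{lemma}

\begin{proof}
Cover a compact part of $N$ by finitely many balls of radii $r_i$, with $\sum r_i^{n-1}$ arbitrarily small. This gives cutoff functions $0\leq\chi\leq1$, equal to $1$ near that part, with $\|\chi\|_{L^1}+\|d\chi\|_{L^1}$ arbitrarily small. Multiplying test sections by $1-\chi$ and using that $\psi$ is bounded, we see that the distribution $X_+\psi$ on $U$ equals the smooth extension. Since $X_+$ has injective symbol, $\psi$ is smooth.
\end{proof}

\end{document}
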